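\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Analytic Hypoellipticity without Cutoffs]
{Analytic Hypoellipticity at a Non-Symplectic Stratum
by Means of a Single Vector Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Bove and Tartakoff: a certain sum
of two squares in $\R^3$ is analytic hypoelliptic around the closed
Hamilton leaves of its non-symplectic Poisson-Treves stratum. We
estimate the powers of one analytic vector field on one fixed domain.
The field vanishes on the boundary, so no cutoff function is needed.
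The same argument covers the symplectic stratum.
\end{abstract}
\maketitle

\section{Introduction}

Our aim in this paper is to give a short proof of the main theorem of
Bove and Tartakoff \cite{BT}, which concerns a sum of squares whose
Poisson-Treves stratification has a deep non-symplectic stratum.

Treves \cite{Tr99} conjectured that a non-symplectic stratum prevents
local analytic hypoellipticity. Hanges \cite{Ha} then found an operator
with non-symplectic characteristic set for which analytic regularity
nevertheless holds on open sets containing entire closed Hamilton
leaves, and his example was generalized in \cite{BDT}. Related global
and semiglobal results for other operators are in \cite{CH}, \cite{Ta96}
and, more recently, \cite{Chi}, \cite{BC}.

The operator of \cite{BT} is
$$
P=D_t^2+\bigl[x_1D_2-x_2D_1+t^k(x_1D_1+x_2D_2)\bigr]^2,\qquad k\ge2,
$$
where $D=-i\partial$ and $x=(x_1,x_2)\ne0$. Its characteristic set has
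a symplectic stratum $\Sigma_1$ over $t\neq0$ and a non-symplectic
stratum $\Sigma_2$ over $t=0$. The leaves of $\Sigma_2$ project onto the
circles
$$
\gamma_r=\{t=0,\ |x|=r\},\qquad r>0 .
$$
The result is the following.

\begin{theorem}\label{th:1}
Let $U\subset\R\times(\R^2\setminus\{0\})$ be open, and let
$u\in\mathcal D'(U)$ satisfy $Pu\in C^\omega(U)$. Then $u$ is analytic
near every circle $\gamma_r$ contained in $U$, and near every point of
$U$ with $t\ne0$. In particular, if $U\cap\{t=0\}$ is an annulus
$r_1<|x|<r_2$, then $u\in C^\omega(U)$.
\end{theorem}

This contains Theorem 1 of \cite{BT}, whose ring-shaped open sets are
specified in Section 3 of that paper as
$\{|t|<\delta,\ r_1<|x|<r_2\}$. The germs in that theorem have to be
understood as germs along whole circles. Indeed, near any single point
of $\gamma_r$ there is a solution of $Pu=0$ which is not analytic at
that point; see Christ \cite[Section 2]{Chr}, whose operator with
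$m=k+1$ is $-P$ in other local coordinates.

The proof in \cite{BT} constructs a corrected localization of each power
of $r\partial_r$, with coefficients of Bernoulli type. It then
alternates between two families of estimates over nested bands with
Ehrenpreis cutoffs. For $t\neq0$ it relies on the theorem of Tartakoff
\cite{Ta80} and Treves \cite{Tr78}. None of these ingredients is used
here. We localize only the \emph{first} power of $r\partial_r$, by means
of an analytic weight vanishing on the boundary of a domain, and we take
the ordinary powers of the resulting vector field. We quote two
classical theorems.
\begin{itemize}
\item[(H)] If smooth real vector fields $X_j$ and their iterated
brackets span the tangent space at each point, then a distribution $u$
is smooth wherever $\sum X_j^2u$ is smooth \cite{H67}.
\item[(E)] If a differential operator $E$ has complex-valued analytic
coefficients and its principal symbol vanishes at no nonzero real
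covector, then a distribution $w$ is analytic wherever $Ew$ is analytic
(see \cite[Theorem 8.6.1]{H83}).
\end{itemize}

Several of the ideas come from earlier work. Iterating a transversal
field with good brackets is the method of the global theorems of Komatsu
\cite{Ko} and Tartakoff \cite{Ta76}, and the commutator recursion is of
the kind used by Nelson \cite{Ne}. Formula \eqref{eq:V} below is the
classical formula for a contact vector field with given Hamiltonian. For
a radial Hamiltonian $\varphi$ it gives the principal part of the
operator $R^1_\varphi$ of \cite{BT}, a correction which goes back to
\cite{Ta80}. For elliptic equations, Kato \cite{Ka} (see also \cite{Bl})
replaced nested cutoffs by the powers of a single one. Close in spirit
is also Angenent's parameter trick \cite{An}, which Koch, R\"uland and
Shi \cite{KRS} apply with truncated translations to obtain tangential
analyticity for an equation of Baouendi-Grushin type. Adding a variable,
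as we do at the end, is a standard device. What we contribute is the
observation that a contact field vanishing on the boundary of a small
domain makes the global method work on that domain.

\section{Proof of Theorem \ref{th:1}: Preliminaries}

Write $x=e^s(\cos\theta,\sin\theta)$ and use the analytic coordinates
$z=(t,\theta,s)$ in $\R\times(\R/2\pi\Z)\times\R$. Set
$$
X_1=\partial_t,\qquad X_2=\partial_\theta+t^k\partial_s,\qquad
R=\partial_s,\qquad \lambda=kt^{k-1}.
$$
Then
\begin{equation}\label{eq:br}
P=-X_1^2-X_2^2,\qquad [X_1,X_2]=\lambda R,\qquad [R,X_1]=[R,X_2]=0.
\end{equation}
We write $\ad_YZ=[Y,Z]$. Since $X_1,X_2,R$ form a frame and
$\ad_{X_1}^kX_2=k!\,R$, (H) gives $u\in C^\infty(U)$. We put $f=Pu$, and
we fix a set $K\subset U$ which is either a circle $\{t=0,\ s=s_0\}$ or
a single point $z_0$ with $t\neq0$. We have to show that $u$ is analytic
near $K$.

\subsection{The plan of the proof}
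We construct a vector field $V$ on a neighborhood $\Omega$ of $K$ and
bound its iterated brackets with $P$. In Section 3 an energy estimate
shows that the norms $\|V^pu\|_{L^2(\Omega)}$ have analytic growth. The
series $e^{iyV}u$ then converges for small $y$, and it solves an
elliptic equation in the four variables $(z,y)$.

\subsection{The vector field $V$ and the domain $\Omega$}

\begin{lemma}\label{lem:V}
There are an open set $\Omega$ with smooth boundary,
$K\subset\Omega\Subset U$, and a real vector field $V$, analytic near
$\overline\Omega$, such that
\begin{itemize}
\item[(i)] $V$ vanishes at every point of $\partial\Omega$;
\item[(ii)] $X_1,X_2,V$ are linearly independent at every point of
$\Omega$;
\item[(iii)] $[V,X_1]$ and $[V,X_2]$ are linear combinations of
$X_1,X_2$ with coefficients analytic near $\overline\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Omega=\{\rho>0\}$, where
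$$
\rho=\begin{cases}
\varepsilon^2-t^{2k}-(s-s_0)^2&\text{if $K$ is a circle},\\
\varepsilon^2-|z-z_0|^2&\text{if $K$ is a point}.
\end{cases}
$$
For small $\varepsilon>0$ we have $K\subset\Omega\Subset U$, and
$d\rho\neq0$ on $\partial\Omega$. The quotients $(X_1\rho)/\lambda$ and
$(X_2\rho)/\lambda$ are analytic near $\overline\Omega$. Indeed, in the
first case they equal $-2t^k$ and $-2t(s-s_0)/k$, and in the second case
$\lambda$ has no zero on $\overline\Omega$ if $\varepsilon$ is small.
Define
\begin{equation}\label{eq:V}
V=\rho^2R+\alpha X_1-\beta X_2,\qquad
\alpha=\frac{X_2(\rho^2)}{\lambda},\quad
\beta=\frac{X_1(\rho^2)}{\lambda}.
\end{equation}
Each of the three coefficients is $\rho$ times an analytic function,
which gives (i). Since $\rho^2>0$ in $\Omega$, (ii) holds. By
\eqref{eq:br},
\begin{align*}
[X_1,V]&=\bigl(X_1(\rho^2)-\lambda\beta\bigr)R
          +(X_1\alpha)X_1-(X_1\beta)X_2,\\
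[X_2,V]&=\bigl(X_2(\rho^2)-\lambda\alpha\bigr)R
          +(X_2\alpha)X_1-(X_2\beta)X_2.
\end{align*}
Both coefficients of $R$ are zero, which is (iii).
\end{proof}

The circle was needed only here: $\lambda$ can divide $X_2\rho$ only if
$\partial_\theta\rho=0$ at $t=0$.

\subsection{The brackets of $V$ with $P$}
Set
$$
u_n=\frac{V^nu}{n!},\qquad f_n=\frac{V^nf}{n!},\qquad
P_n=\frac{\ad_V^nP}{n!}.
$$
Leibniz' formula $V^pP=\sum_{n=0}^p\binom pn(\ad_V^nP)V^{p-n}$, applied
to $u$, reads
\begin{equation}\label{eq:leib}
\sum_{n=0}^pP_nu_{p-n}=f_p,\qquad p\ge0.
\end{equation}
Let $X_0$ be the identity operator. To a $3\times3$ matrix of functions
$q=(q^{j\ell})_{0\le j,\ell\le2}$ we associate the operator
$$
Q(q)v=\sum_{j,\ell=0}^2X_j\bigl(q^{j\ell}X_\ell v\bigr).
$$
Thus $P=Q(q_0)$ with $q_0=\diag(0,-1,-1)$.

\begin{lemma}\label{lem:P}
We have $P_n=Q(q_n)$, where $f_n$ and the entries of $q_n$ are
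holomorphic and bounded by $C^{n+1}$ on a complex neighborhood of
$\overline\Omega$. Neither $C$ nor the neighborhood depends on $n$.
\end{lemma}

\begin{proof}
For a function $g$ and $\ell=1,2$ we have
$gX_\ell=X_\ell\circ g-(X_\ell g)X_0$. Hence, by (iii) and $[V,X_0]=0$,
there are matrices $a$ and $b$, analytic near $\overline\Omega$, with
$$
[V,X_j]=\sum_{\ell=0}^2a^{j\ell}X_\ell
       =\sum_{\ell=0}^2X_\ell\circ b^{\ell j},\qquad j=0,1,2.
$$
Commuting $V$ with the three factors of each term of $Q(q)$, we get
$$
[V,Q(q)]=Q(Tq),\qquad Tq=bq+Vq+qa,
$$
where $V$ acts on $q$ entrywise. So we may take $q_n=T^nq_0/n!$.

Let $|\cdot|_\sigma$ be the supremum norm on the $\sigma$-neighborhood
of $\overline\Omega$ in $\C\times(\C/2\pi\Z)\times\C$, maximized over
the entries in the case of a matrix. Fix $d>0$ such that $f$, $a$, $b$
and the coefficients of $V$ are holomorphic and bounded on the
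$2d$-neighborhood. Since $T$ has order one, Cauchy's inequality gives
$$
|Tq|_{\sigma-\delta}\le C_0\,\delta^{-1}|q|_\sigma,
\qquad 0<\delta<\sigma\le2d,
$$
for holomorphic $q$. Using this $n$ times with $\delta=d/n$, we find
$$
|T^nq_0|_d\le(C_0n/d)^n\le(eC_0/d)^n\,n!.
$$
The same argument with $V$ and $f$ in place of $T$ and $q_0$ bounds
$f_n$.
\end{proof}

\section{Proof of Theorem \ref{th:1}}

Norms and inner products are those of $L^2(\Omega,dt\,d\theta\,ds)$, and
we write
$$
\|v\|_X^2=\|v\|^2+\|X_1v\|^2+\|X_2v\|^2 .
$$

\begin{proposition}\label{prop:u}
There are constants $A,B$ such that $\|u_p\|_X\le B(2A)^p$ for all
$p\ge0$.
\end{proposition}

\begin{proof}
Let $v,g\in C^\infty(\overline\Omega)$, with $g=0$ on $\partial\Omega$.
The fields $X_1,X_2$ are divergence free, and integration by parts
against $g$ produces no boundary term. Thus Lemma \ref{lem:P} gives
\begin{equation}\label{eq:upper}
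|\langle P_nv,g\rangle|\le3C^{n+1}\|v\|_X\|g\|_X .
\end{equation}
In the same way $\langle Pg,g\rangle=\|X_1g\|^2+\|X_2g\|^2$ and
$\|g\|^2=-2\operatorname{Re}\langle tX_1g,g\rangle$. The latter identity
implies $\|g\|\le2\sup_\Omega|t|\,\|X_1g\|$, and therefore
\begin{equation}\label{eq:lower}
\|g\|_X^2\le C_1\langle Pg,g\rangle .
\end{equation}

For $p\ge1$ the function $u_p=Vu_{p-1}/p$ is smooth on $\overline\Omega$
and, by (i), vanishes on $\partial\Omega$. So we may take $g=u_p$. By
\eqref{eq:leib} we have $Pu_p=f_p-\sum_{n=1}^pP_nu_{p-n}$. Hence
\eqref{eq:lower}, \eqref{eq:upper} and Lemma \ref{lem:P} yield
\begin{align*}
\|u_p\|_X
&\le C_1\Bigl(\|f_p\|+3\sum_{n=1}^pC^{n+1}\|u_{p-n}\|_X\Bigr)\\
&\le A^p+\sum_{n=1}^pA^n\|u_{p-n}\|_X ,
\end{align*}
with $A$ independent of $p$. Take $B=\max(1,\|u\|_X)$. The claim holds
for $p=0$. If it holds for all indices less than $p$, then
$$
\|u_p\|_X\le A^p+BA^p(2^p-1)\le B(2A)^p ,
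$$
which completes the induction.
\end{proof}

We can now prove the theorem. For $z\in\Omega$ and $y$ in a small real
interval $I$ around $0$, put
$$
w=\sum_{p\ge0}(iy)^pu_p,\qquad F=\sum_{p\ge0}(iy)^pf_p,\qquad
q=\sum_{p\ge0}(iy)^pq_p .
$$
By Lemma \ref{lem:P}, $F$ and $q$ are analytic in $(z,y)$, and their
series converge absolutely in the supremum norm. By Proposition
\ref{prop:u}, the series for $w$, $X_1w$ and $X_2w$ converge absolutely
in $L^2(\Omega)$, uniformly for $y\in I$. We may therefore multiply the
series for $q^{j\ell}$ and $X_\ell w$, and then apply $X_j$ term by term
in $\mathcal D'(\Omega\times I)$. By \eqref{eq:leib},
$$
Q(q)w=\sum_{p\ge0}(iy)^p\sum_{n=0}^pP_nu_{p-n}=F .
$$
Moreover $Vu_p=(p+1)u_{p+1}$ gives $\partial_yw=iVw$, so that
$(\partial_y^2+V^2)w=0$. Consequently
$$
\bigl(Q(q)-V^2-\partial_y^2\bigr)w=F\qquad\text{in }\Omega\times I .
$$
This operator has analytic coefficients. At $y=0$ its principal symbol
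is that of
$$
-\bigl(X_1^2+X_2^2+V^2+\partial_y^2\bigr).
$$
By (ii) it is elliptic at every point of $\Omega\times\{0\}$, and hence
on a neighborhood of that set. By (E), $w$ agrees almost everywhere on
this neighborhood with an analytic function. Since $y\mapsto w(\cdot,y)$
is continuous with values in $L^2(\Omega)$, the restriction of that
function to $y=0$ is $w(\cdot,0)=u$. Thus $u$ is analytic in
$\Omega\supset K$, and Theorem \ref{th:1} is proved. \qed

\end{document}
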